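# Provably planar ion crystals in an elliptical trap for quantum simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum simulation with a two-dimensional ion crystal requires the ions to settle into a single plane, but the conditions under which they do so have been known only from approximations and numerical examples. We prove that in a harmonic elliptical trap *every* stable equilibrium of $N$ ions, including every metastable one, is exactly planar when $\nu_z^2\ge C_0\sqrt N(\nu_x^2+\nu_y^2)$. The constant $C_0$ is absolute and the power of $N$ is optimal. For ground states we obtain an explicit condition, valid for all $N$ and all ellipticities. In a round trap, $\nu_z\ge3.2N^{1/4}\nu_x$ suffices, while a coefficient of at least $1.175$ is necessary at large $N$. We also bound the magnetic-gradient $J$-coupling of every ion pair, uniformly in $N$.

---

Trapped ions under state-dependent forces behave as interacting spins [1], and a two-dimensional (2-D) crystal of them is a natural setting for frustrated magnetism. Clark, Lin, Diab, and Chuang built a surface-electrode elliptical trap for this purpose [2]. They modeled its crystals as energy minima in a harmonic potential, tested the model with two and four ions, and predicted planar crystals of about 100 ions. For unequal in-plane frequencies, they left the condition for planarity to numerical computation. Planar crystals of one hundred to several hundred ions have since been held in rf traps [3–5]. Such crystals contain defects and switch among metastable configurations [4], so a complete criterion must cover more than the perfect lattice or the ground state.

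Earlier theory has followed two routes. The first uses simulation [6] and the stability of an ideal lattice at the central density of the crystal. It leads to Dubin's estimate $\nu_z>1.23N^{1/4}\nu_x$ for a round trap [7], which has been corrected numerically for micromotion [8] and compared with experiment [9]. This locates the buckling of one planar structure, but does not exclude other, nonplanar minima. The second route is rigorous. Petrache and Serfaty, extending an argument of Lieb, proved confinement and separation for global minimizers [10,11], and Muratov and Simon have announced a proof of triangular crystallization on a torus [12]. When applied to a 2-D crystal, these results assume from the outset that the charges lie in a plane. To our knowledge, planarity at anisotropy of order $N^{1/4}$ has not been proved, even for ground states.

In this Letter, we prove it for all stable equilibria of the model of Ref. [2]. We first state the model and three theorems, and then give their proofs. Finally, we apply them to the elliptical trap and to magnetic spin couplings.

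We use units in which the ion mass and $e^2/4\pi\epsilon_0$ equal one. Let $\omega_\alpha=2\pi\nu_\alpha$, with $\omega_x\ge\omega_y>0$, and put $\omega^2=\omega_x^2+\omega_y^2$. The $N\ge2$ ions have positions $\mathbf r_i=(\mathbf u_i,z_i)$, distances $r_{ij}$, and horizontal distances $\rho_{ij}$. Their energy is

$$
\sum_iV(\mathbf r_i)+\sum_{i<j}\frac1{r_{ij}},\qquad V=\tfrac12(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2).
$$

A *stable crystal* is a critical point with positive semidefinite Hessian. It is *jump-stable* if, in addition, no single ion can lower the energy by moving to any other point. Every ground state is jump-stable. A crystal is *planar* if all $z_i=0$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

A flat charged fluid of total charge $Q=N-1$ in this trap has density [4,13]

$$
\sigma=\frac1{\pi a^2}\Big(1-\frac{x^2}{R_x^2}-\frac{y^2}{R_y^2}\Big)_+^{1/2},\qquad a^2=\frac{2R_xR_y}{3Q}.
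$$

Its aspect ratio $\zeta=R_x/R_y$ and the frequency $\omega_*=a^{-3/2}$ obey

$$
\frac{\omega_y^2}{\omega_x^2}=\zeta^2\frac{\mathsf K-\mathsf E}{\mathsf E-\zeta^2\mathsf K},\qquad
\omega_*^2=\sqrt{\frac{3Q\zeta}8}\,\frac{\omega^2}{\mathsf E},\tag{1}
$$

where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $\sqrt{1-\zeta^2}$.

**Theorem 1.** *There is an absolute constant $C_0$ such that every stable crystal is planar if $\omega_z^2\ge C_0\sqrt N\omega^2$. Conversely, a stable planar crystal requires $\omega_z^2\ge c\sqrt N\omega_y^2$.*

**Theorem 2.** *Every jump-stable crystal is planar if*

$$
\omega_z^2\ge12.9\,\omega_*^2+\frac6\pi\,\omega_x^2.\tag{2}
$$

*Every planar jump-stable crystal lies in the ellipse with semiaxes $R_x,R_y$ and has $r_{ij}\ge a/\sqrt2$.*

**Theorem 3.** *A planar jump-stable crystal requires $\omega_z^2\ge[\sqrt\pi-C(a/R_x)^{2/7}]\,\omega_*^2$.*

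In a round trap $\omega_*^2=\sqrt{6Q}\,\omega_x^2/\pi$. By the Cauchy–Schwarz inequality, the right side of (2) is then below $10.24\sqrt N\omega_x^2$, which gives the coefficient $3.2$. Theorem 3 gives $(6/\pi)^{1/4}>1.175$. This is within 5% of Dubin's estimate, and it assumes no lattice structure.

All three proofs use the matrix

$$
(Lv)_i=\sum_{j\ne i}\frac{v_i-v_j}{r_{ij}^3},\qquad \|L\|\le2\max_iS_i,\qquad S_i=\sum_{j\ne i}r_{ij}^{-3}.
$$

Vertical force balance reads $Lz=\omega_z^2z$, so an equilibrium with $\|L\|<\omega_z^2$ is planar. For a planar crystal the vertical Hessian is $\omega_z^2-L$, so stability requires $\|L\|\le\omega_z^2$.

We need two further elementary facts. Each diagonal $3\times3$ block of the Hessian has trace $\omega^2+\omega_z^2$, while the entry coupling two ions along their bond is $-2/r_{ij}^3$. Positivity therefore gives the first relation below. Stationarity under dilation gives the second:

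$$
r_{ij}^3\ge\frac2{\omega^2+\omega_z^2},\qquad \sum_{i\ne j}\frac1{r_{ij}}=4\sum_iV(\mathbf r_i).\tag{3}
$$

Theorem 1 rests on the fact that a crowded region of the crystal is unstable to shear.

**Lemma.** *Put $s_0=(N\omega^4)^{-1/6}$. Suppose a stable crystal has $|z_i-z_j|\le s$ for all pairs, where $s\ge s_0$. Then each vertical cylinder of radius $s$ contains at most $C(s/s_0)^2$ ions. If $s=s_0$, then also $r_{ij}\ge cs_0$.*

*Proof.* On the plane, let $g_t=(\rho^2+t^2)^{-1/2}$ and $p_t=tg_t^3/2\pi$. Their Fourier transforms are $2\pi e^{-tq}/q$ and $e^{-tq}$. Let $\mu=\sum_i\delta_{\mathbf u_i}$, and let $n_t=p_t*\mu$ be the density smoothed at scale $t$.

Fix a center $\mathbf u_0$ and lengths $2s\le\ell\le h\le\tau$, with $\varepsilon=\sqrt{\ell/h}$ below a small absolute constant. Set $\phi(\mathbf u)=p_\tau(\mathbf u-\mathbf u_0)^{1/2}$ and $\phi_i=\phi(\mathbf u_i)$, and define

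$$
I(t)=\sum_i\phi_i^2n_t(\mathbf u_i),\qquad Y(\tau,t)=\int\phi^2n_t^2,\qquad
P=\sum_{i\ne j}\phi_i\phi_j\Big[\frac1{r_{ij}}-g_s(\rho_{ij})\Big].
$$

Every term of $P$ is nonnegative.

*Step 1: a random shear.* We average the second variation over a family of vector fields, a device familiar from the theory of stable minimal surfaces [14]. Rescale so that $\ell=1$.

The function $\Psi=(3+3r+r^2)e^{-r}$ has a positive 3-D Fourier transform, proportional to $(1+q^2)^{-4}$. Let $f$ be a Gaussian field with covariance $\Psi$, and put $\boldsymbol\xi=(-\partial_yf,\partial_xf,0)$. With $\Delta_\parallel$ the horizontal Laplacian, its horizontal covariance is $\Gamma_{\alpha\beta}=\partial_\alpha\partial_\beta\Psi-\delta_{\alpha\beta}\Delta_\parallel\Psi$. This tensor is divergence free, equals the identity at the origin, and has radial eigenvalue $(1+r)e^{-r}$. Hence

$$
\sum_{\alpha,\beta\in\{x,y\}}(\delta_{\alpha\beta}-\Gamma_{\alpha\beta})\,\partial_\alpha\partial_\beta\frac1r=\Delta_\parallel G,\qquad G=\frac{1-e^{-r}}r.
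$$

Average the Hessian over the displacements $\phi_i\boldsymbol\xi(\mathbf r_i)$ and use $\Delta_\parallel r^{-1}\le r^{-3}$. This gives

$$
0\le\omega^2n_\tau(\mathbf u_0)+\sum_{i\ne j}\Big[\frac{(\phi_i-\phi_j)^2}{2r_{ij}^3}+\phi_i\phi_j\,\Delta_\parallel G(\mathbf r_i-\mathbf r_j)\Big].\tag{4}
$$

To bound the first term in the bracket, let $H=2\pi(p_h-p_2)/(h-2)$. For $|z|\le s\le\frac12$,

$$
\rho^2(r^{-3}-H)\le C(r^{-1}-g_h).
$$

Indeed, for $\rho\le h$ the left side is at most $2/r$, and $r^{-1}-g_h\ge c/r$. For $\rho\ge h$ the left side is at most $3h^2/\rho^3$, and $r^{-1}-g_h\ge ch^2/\rho^3$. Also $\phi_i/\phi_j\le(1+\rho_{ij}/\tau)^{3/2}$, so $(\phi_i-\phi_j)^2\le C\phi_i\phi_j\rho_{ij}^2/\tau^2$.

For the second term, define

$$
R(\rho,z)=\Delta_\parallel(G+r/2)=\Delta_\parallel G+\frac{1+z^2/r^2}{2r}.
$$

The third derivatives of $G+r/2$ are bounded near the origin, and $\partial_zR=O(\rho^{-3})$ at large $\rho$ when $|z|\le1$. Thus $\Delta_\parallel G\le R(\rho,s)-1/(2r)+Csp_2$ for $|z|\le s$.

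Consequently, with $\delta=C/\tau^2\le\frac14$, the bracket in (4) is at most

$$
\tfrac12(\phi_i^2+\phi_j^2)H+\phi_i\phi_j\big[A+Csp_2-\tfrac14(r^{-1}-g_s)\big],\tag{5}
$$

where

$$
A=R(\cdot,s)-(\tfrac12-\delta)g_s-\delta g_h-H.
$$

The kernel $A$ is smooth and integrable on the plane, and $A(0)+H(0)\ge-C/s$. With $w(\lambda)=e^{-s\sqrt\lambda}/\sqrt\lambda$, its transform is

$$
\frac{\hat A}{2\pi}=q^2\big[w(q^2+1)-w(q^2)-w'(q^2)\big]-\frac{(\frac12-\delta)e^{-sq}+\delta e^{-hq}}q+\frac{e^{-2q}-e^{-hq}}{h-2}.
$$

For $q\le3$ this is at most

$$
-q\Big(1-\frac q{\sqrt{1+q^2}}-e^{-2q}\Big)+Cs+\delta h.
$$

The parenthesis is nonnegative, because $q=\sinh v$ gives $1-\tanh v\ge e^{-2v}\ge e^{-2q}$.

For $q\ge3$, Taylor's theorem bounds the first term of $\hat A/2\pi$ by

$$
\tfrac12q^2w''(q^2)=\frac{3+3sq+s^2q^2}{8q^3}e^{-sq}\le0.14\,\frac{e^{-sq}}q.
$$

The last term is at most $0.02\,e^{-sq}/q$, so $\hat A\le0$ in this range. Therefore $\hat A\le C(s+\delta h)\hat p_2$ for all $q$, and

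$$
\sum_{i,j}\phi_i\phi_jA(\rho_{ij})\le C(s+\delta h)\sum_{i,j}\phi_i\phi_jp_2(\rho_{ij})\le C(s+\delta h)I(2).
$$

Insert (5) into (4), add and subtract the diagonal terms, and restore $\ell$. The result is

$$
I(2\ell)-I(h)+\frac{ch}{\ell^2}P\le C\Big(\frac{hs}{\ell^2}+\frac{h^2}{\tau^2}\Big)I(2\ell)+Ch\Big(\omega^2+\frac1{s\ell^2}\Big)n_\tau(\mathbf u_0).\tag{6}
$$

*Step 2: from sums to integrals.* We claim that

$$
Y(\tau,\ell)\le(1+C\varepsilon)I(2\ell),\qquad I(h)\le\tfrac12(1+C\varepsilon)[Y(\tau,\ell)+Y(\tau,h)].\tag{7}
$$

For the first inequality, integrate $\phi^2p_\ell(\mathbf u-\mathbf u_i)p_\ell(\mathbf u-\mathbf u_j)$ over the half-plane nearer to $\mathbf u_i$. If the two points coincide, use any half-plane with that point on its edge. The part within distance $\varepsilon h$ of $\mathbf u_i$ contributes at most $\frac12(1+\varepsilon)^3\phi_i^2p_{2\ell}(\rho_{ij})$. On the remainder,

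$$
p_\ell(\mathbf u-\mathbf u_i)\le C\varepsilon\,p_{\varepsilon h}(\mathbf u-\mathbf u_i),\qquad p_\ell(\mathbf u-\mathbf u_j)\le4p_{2\ell}(\rho_{ij}).
$$

Since $p_{\varepsilon h}*p_\tau\le2p_\tau$, the remainder contributes at most $C\varepsilon\phi_i^2p_{2\ell}(\rho_{ij})$. Add the other half-plane and sum over $i,j$.

For the second inequality, $v=\phi^2n_h$ satisfies $|\nabla\ln v|\le3/h$, and $p_\ell$ has mass at most $\varepsilon$ beyond radius $\varepsilon h$. Hence $p_\ell*v\ge(1-\varepsilon)e^{-3\varepsilon}v$. Summing over the ions gives $I(h)\le(1+C\varepsilon)\int\phi^2n_hn_\ell$, which proves (7).

*Step 3: iteration over scales.* Now rescale so that $s=1$. Starting from a large absolute constant $\tau_0$, define

$$
\ell_k=\tau_k^{3/5},\qquad h_k=\tau_k^{9/10},\qquad \tau_{k+1}+\ell_{k+1}=\tau_k+h_k.
$$

Then $h_k/2\le\tau_{k+1}-\tau_k\le h_k$. The relative errors in (6) and (7) are all $O(\varepsilon_k)$, where $\varepsilon_k=\tau_k^{-3/20}$. They are summable, since $\sum_k\varepsilon_k\le C\int_{\tau_0}^\infty\tau^{-21/20}d\tau$.

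Write $Y_k=Y(\tau_k,\ell_k)$. Jensen's inequality gives $n_{h_k}^2\le p_{h_k-\ell_{k+1}}*n_{\ell_{k+1}}^2$, so $Y(\tau_k,h_k)\le Y_{k+1}$. Equations (6) and (7) now yield

$$
Y_k+\frac{ch_k}{\ell_k^2}P_k\le(1+C\varepsilon_k)Y_{k+1}+Ch_k(\omega^2+\ell_k^{-2})\,n_{\tau_k}(\mathbf u_0).
$$

Let $M=\max n_{\tau_0}$, so that $n_\tau\le\min(M,N/\tau^2)$ for $\tau\ge\tau_0$. Since $Y_k\le N^2/\ell_k^4\to0$, iteration gives, for every center $\mathbf u_0$,

$$
Y_0+P_0\le C\big(\omega^2\sqrt{NM}+M\big)=C\big(s_0^{-3}\sqrt M+M\big).
$$

On the other hand, $Y_0\ge n_{\tau_0+\ell_0}(\mathbf u_0)^2\ge c\,n_{\tau_0}(\mathbf u_0)^2$. Choosing $\mathbf u_0$ at the maximum and using $s_0\le1$, we find $M\le Cs_0^{-2}$. This is the cylinder bound.

If $s_0=1$, then $P_0\le C$ for every center. Taking $\mathbf u_0=\mathbf u_i$ gives $r_{ij}^{-1}-1\le C$ whenever $r_{ij}\le1$. ∎

*Proof of Theorem 1.* Put $d=\omega_z^{-2/3}$. The hypothesis says that $d\le C_0^{-1/3}s_0$, and (3) gives $r_{ij}\ge d$.

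Suppose the thickness $T=\max|z_i-z_j|$ exceeds $s_0$. Apply the lemma with $s=T$, and consider an ion with $|z_i|\ge T/2$. At most $C(T/s_0)^2$ ions lie within horizontal distance $T$ of it, and the $k$th nearest of them is at distance at least $cdk^{1/3}$. Together they exert a force of at most $C(T/s_0)^{2/3}/d^2$. Covering the rest of space by cylinders shows that the other ions exert a vertical force of at most $C/s_0^2$.

The trap force on this ion is at least $T/2d^3$. Force balance therefore requires

$$
\frac12\le C\frac d{s_0}\Big(\frac{s_0}T\Big)^{1/3}+C\frac{d^3}{s_0^3}\frac{s_0}T,
$$

which fails for large $C_0$. Thus $T\le s_0$. The lemma with $s=s_0$ now gives $S_i\le C/s_0^3$. For large $C_0$ we have $\|L\|<\omega_z^2$, and the crystal is planar.

Conversely, a stable planar crystal has $\omega_z^2\ge\|L\|\ge2/r_{ij}^3$, so again $r_{ij}\ge d$. Packing in the plane gives $\sum_iV\ge c\,\omega_y^2N^2d^2$ and $\sum_{i\ne j}r_{ij}^{-1}\le CN^{3/2}/d$. The second relation in (3) yields $d^{-3}\ge c\sqrt N\omega_y^2$. ∎

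For jump-stable crystals we can compute the constants. The argument starts from Lieb's maximum principle [10,11], which we apply in three dimensions and combine with two explicit test functions.

*Proof of Theorem 2.* A uniform ellipsoid with charge $Q$ and semiaxes $b_\alpha$ has potential [15]

$$
W=\frac{3Q}4\int_\lambda^\infty\Big(1-\sum_\alpha\frac{r_\alpha^2}{b_\alpha^2+t}\Big)\frac{dt}{\Pi(t)},\qquad \Pi=\prod_\alpha(b_\alpha^2+t)^{1/2}.
$$

Here $\lambda=0$ inside, and outside $\lambda$ is the positive zero of the parenthesis. Choose the fluid equilibrium [13], defined by

$$
\omega_\alpha^2=\Lambda_\alpha(b_x,b_y,b_z):=\frac{3Q}2\int_0^\infty\frac{dt}{(b_\alpha^2+t)\Pi(t)}.\tag{8}
$$

Then $V+W$ is constant inside the ellipsoid and larger outside. The slab $|z|\le b_z$, filled at the same density, has charge $1/\pi\tilde a^2$ per unit area, where $\tilde a^2=2b_xb_y/3Q$.

Fix an ion $i$, and let $U$ be the potential of the other ions. Jump-stability says that $V+U$ attains its minimum $\gamma>0$ at $\mathbf r_i$. Dilate the ellipsoid at fixed density until its potential $W'$ satisfies $V+W'=\gamma$ inside.

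The difference $D=U-W'$ is nonnegative inside, is superharmonic outside, and vanishes at infinity. Hence $D\ge0$ everywhere. Its behavior at infinity shows that the dilated ellipsoid has charge at most $Q$, so it lies within the original one. Moreover, $D(\mathbf r_i)=\gamma-(V+W')(\mathbf r_i)\le0$. Thus ion $i$ lies in the ellipsoid, and

$$
D(\mathbf r_i)=0,\qquad U(\mathbf r_i)\le W(\mathbf r_i).\tag{9}
$$

Move the origin to $\mathbf r_i$ and rescale so that $\tilde a=1$. Let $\psi\ge0$ be continuous and subharmonic away from the origin, with $\psi=O(r^{-3/2})$ at zero and $\psi=O(r^{-2})$ at infinity. For a smooth cutoff $\chi\ge0$ that vanishes near zero and infinity, $\int\psi\,\Delta(\chi D)\ge0$. The cutoff terms tend to zero, since $D$ is $C^1$ and vanishes at the origin, and decays as a Coulomb potential. Poisson's equation then gives

$$
\sum_{j\ne i}\psi(\mathbf r_j)\le\frac1\pi\sup_z\int\psi\,dx\,dy.
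$$

The choice $\psi=(r^{-1}-t)_+$, for $t>0$, yields

$$
\sum_{j\ne i}(r_{ij}^{-1}-t)_+\le1/t.\tag{10}
$$

Next take $\psi=r^{-2}\,\mathrm{Re}\sqrt{x-tr^2+iz}$, the Kelvin transform of the subharmonic function $\mathrm{Re}\sqrt{x-t+iz}$. Its integral over $z=0$ is

$$
\int_{-\pi/2}^{\pi/2}d\theta\int_0^{(\cos\theta)/t}\sqrt{\frac{\cos\theta-t\rho}\rho}\,d\rho=\frac\pi{\sqrt t}.
$$

In each open half-space, $\psi$ is positive and harmonic, decays at infinity, and is $o(r^{-2})$ at zero. It is therefore the Poisson integral of its boundary values, and has the same integral at every height. Thus $\psi(\mathbf r_j)\le t^{-1/2}$.

Orient the horizontal axes so that $\mathbf r_j=(\rho,0,z)$, and set $t=1/(2\rho)$. The radicand becomes $(\rho+iz)^2/2\rho$, and we obtain $r_{ij}^2\ge\frac12$. If $\rho=0$, the same bound follows by letting $t\to\infty$.

The left side of (10) is thus a convex function of $t$ that vanishes for $t\ge\sqrt2$. Use (10) for $t\le1/\sqrt2$, and the chord on $[1/\sqrt2,\sqrt2]$. The resulting bound equals

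$$
2(\sqrt2-t)_++\int_2^\infty(v^{-1/2}-t)_+\,dv.
$$

Integrating against $\Phi''(t)$ shows that every smooth convex $\Phi$ with $\Phi(0)=\Phi'(0)=0$ obeys

$$
\sum_{j\ne i}\Phi(1/r_{ij})\le2\Phi(\sqrt2)+\int_2^\infty\Phi(v^{-1/2})\,dv.\tag{11}
$$

In the quadratic form of $L$, split $r^{-3}$ into the positive definite kernel $(1+r^2)^{-3/2}$ and a positive remainder. Applying $(v_i-v_j)^2\le2v_i^2+2v_j^2$ only to the remainder gives

$$
\|L\|\le1+\max_i\sum_{j\ne i}\Phi(1/r_{ij}),\qquad \Phi(t)=2t^3-\frac{t^3}{(1+t^2)^{3/2}}.
$$

Since $\Phi''\ge6t$, Eq. (11) applies. With the scale restored,

$$
\tilde a^3\|L\|\le1+10\sqrt2-2(2/3)^{3/2}-2/\sqrt3<12.9.\tag{12}
$$

It remains to replace $\tilde a$ by $a$. Under (2) we have $b_z\le b_x\le b_y$. For $\alpha=x,y$, let $\Lambda_\alpha^0=\Lambda_\alpha(b_x,b_y,0)$. Explicitly,

$$
\Lambda_x^0=\frac{3Q}{2b_x^2b_y}\int_0^\infty\frac{dv}{(1+v)^{3/2}\sqrt{v(1+vb_x^2/b_y^2)}},
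$$

and $\Lambda_y^0$ follows by exchanging $x$ and $y$. This formula and (8) give

$$
\Lambda_\alpha^0\ge\frac{3\pi Q}{4b_\alpha^2b_y},\qquad 0\le\Lambda_\alpha^0-\omega_\alpha^2\le\frac{3Qb_z}{b_\alpha^2b_xb_y}.
$$

Hence $\omega_\alpha^2\ge(1-\eta)\Lambda_\alpha^0$, where $\eta=4b_z/\pi b_x$.

At fixed $b_xb_y$, increasing $b_x$ lowers $\Lambda_x^0$ and raises $\Lambda_y^0$. The flat fluid has $\Lambda_\alpha(R_x,R_y,0)=\omega_\alpha^2$. Comparison with the ellipse $(\tilde a/a)(R_x,R_y)$ therefore shows that $\Lambda_\alpha^0\ge\omega_\alpha^2a^3/\tilde a^3$ for at least one $\alpha$. It follows that $(1-\eta)/\tilde a^3\le\omega_*^2$.

By (8), the ratio $\omega_z^2b_z/\omega_x^2b_x$ equals the ratio of the averages of $(1+t/b_y^2)^{-1/2}$ under the two weights

$$
b_z(b_z^2+t)^{-3/2}(b_x^2+t)^{-1/2},\qquad b_x(b_x^2+t)^{-3/2}(b_z^2+t)^{-1/2},
$$

since both have mass $2/(b_x+b_z)$. The first average is at most one. The second decreases when $b_y$ is lowered to $b_x$. It decreases again when $b_z$ is raised to $b_x$, which moves weight to larger $t$, and it then equals $2/3$. Thus $\eta\,\omega_z^2\le6\omega_x^2/\pi$.

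Condition (2) now gives $\eta<1$ and

$$
(1-\eta)\,\omega_z^2\ge12.9\,\omega_*^2\ge12.9\,(1-\eta)/\tilde a^3.
$$

By (12), the crystal is planar.

Finally, any planar jump-stable crystal remains so as $\omega_z\to\infty$. In this limit $\eta\to0$, the ellipsoid tends to the flat ellipse, and $\tilde a\to a$. This proves the containment and spacing claims. It also shows that (9) and (11) hold with the flat fluid and the length $a$. ∎

The converse uses a positive definite lower bound on a pair interaction, as in linear programming bounds for energy [16].

*Proof of Theorem 3.* Set $a=1$. We may assume that $R_x$ is large, since the claim is otherwise trivial. Let $W$ be the potential of $\sigma$, with $V+W=\gamma_0$ on the ellipse.

Summing (9) over the ions and using (3) gives $5\sum_iV\le N\gamma_0$. The same virial relation for the fluid gives $\int W\sigma=\frac45Q\gamma_0$. Therefore

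$$
\sum_{i\ne j}\frac1{r_{ij}}-2\sum_iW(\mathbf r_i)+\int W\sigma=6\sum_iV-2N\gamma_0+\tfrac45Q\gamma_0\le0.
$$

Split $1/r$ into $\mathrm{erf}(r)/r+\mathrm{erfc}(r)/r$. The diagonal terms of the first part total $O(N)$. So does the ion–fluid term of the second part, whose other terms are positive. The first part has transform $2\pi\,\mathrm{erfc}(q/2)/q$, so

$$
\int_{q\le1}|\hat\mu-\hat\sigma|^2\,\frac{d^2q}q\le CN.
$$

Fix a nonzero Schwartz function $\chi_0\ge0$ whose transform is supported in $q\le\frac12$. Put $\chi=\chi_0(x/\theta R_x,\,y/\theta R_y)$, with $\theta=R_x^{-1/7}$. The transforms of $\chi$ and $\chi^2$ vanish beyond $q_0=1/\theta R_x$. By Cauchy–Schwarz, $|\int\chi^2d(\mu-\sigma)|\le C(Nq_0\int\chi^4)^{1/2}$. Since $\pi\sigma\ge1-x^2/R_x^2-y^2/R_y^2$ and $N\le CR_xR_y$,

$$
\frac{\sum_i\chi_i^2}{\int\chi^2}\ge\frac1\pi-C\theta^2-\frac C{\theta^{3/2}R_x^{1/2}}\ge\frac1\pi-CR_x^{-2/7}.\tag{13}
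$$

Now test $L$ on the vectors $\chi_je^{i\mathbf k\cdot\mathbf u_j}$ with $k=\sqrt\pi$, and average over the direction of $\mathbf k$. With $J_0$ the Bessel function, this gives

$$
\|L\|\sum_i\chi_i^2\ge\sum_{i\ne j}\chi_i\chi_jB(r_{ij}),\qquad B=\frac{1-J_0(kr)}{r^3}-\frac{k^2\,\mathrm{erfc}(r)}{4r},
$$

where subtracting the second term only weakens the inequality. The kernel is continuous, with $B(0)=\sqrt\pi/2$. From $\int(1-\cos\mathbf q\cdot\mathbf u)\,u^{-3}d^2u=2\pi q$ we obtain

$$
\hat B=2\pi\big(\langle|\mathbf q+\mathbf k|\rangle-q\big)-\frac{\pi k^2}{2q}\,\mathrm{erf}(q/2),
$$

where the angle brackets denote the directional average.

Parseval's identity applied to $\sqrt{1+te^{i\vartheta}}$ gives $\langle|1+te^{i\vartheta}|\rangle\ge1+t^2/4$ for $0\le t\le1$. Hence $\hat B\ge0$ for $q\ge k$. For $q\le k$, the bound $\mathrm{erf}(q/2)\le q/\sqrt\pi$ gives

$$
\hat B\ge2\pi k\,(1-q/2k)^2-\pi k/2\ge0.
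$$

In particular, $\hat B\ge\frac32\pi^{3/2}-2\pi q_0$ for $q\le q_0$. Restore the diagonal terms, keep only these wave numbers, and apply Cauchy–Schwarz to $\sum_i\chi_i^2=\int\chi\,d(\chi\mu)$:

$$
\|L\|\ge\Big(\tfrac32\pi^{3/2}-2\pi q_0\Big)\frac{\sum_i\chi_i^2}{\int\chi^2}-\frac{\sqrt\pi}2.
$$

Together with (13), this gives $\omega_z^2\ge\|L\|\ge\sqrt\pi-CR_x^{-2/7}$. ∎

To apply these results, take the ratio $\nu_x/\nu_y=177/141$ measured in Ref. [2]. Equation (1) gives $\zeta\approx0.74$. Every ground state is then planar for $N=100$ if $\nu_z\ge9.1\nu_x$, and for $N=1000$ if $\nu_z\ge16.1\nu_x$. At the measured $\nu_z=414$ kHz, the first condition is met by relaxing the in-plane confinement to $\nu_x=45$ kHz.

The same estimates control the simulated interaction. A magnetic gradient that exerts vertical forces $\pm F$ produces the Hamiltonian $\sum_{i<j}\hbar J_{ij}\sigma_i^z\sigma_j^z$. For small oscillations, $\hbar J_{ij}=-F^2[(\omega_z^2-L)^{-1}]_{ij}$ [1]. Consider a planar jump-stable crystal with $\omega_z\ge10\,\omega_*$. Equation (11) with $\Phi=t^3$ gives $S_i\le5\sqrt2\,\omega_*^2$, so $S_i/(\omega_z^2-S_i)\le\beta=0.0761$.

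Expand the inverse about its diagonal. The term of order $n$ in $J_{ij}$ has sign $(-1)^{n-1}$ and is a sum over $n$-step paths from $i$ to $j$. On a path with step lengths $r_l$ we have $r_{ij}^3\le n^2\sum_lr_l^3$. Cancel one step with this inequality, and sum over the intermediate ions from both ends. The $n$th term is then at most $n^3\beta^{n-1}$ times the first in magnitude. Summing even and odd orders separately gives, in SI units,

$$
\hbar J_{ij}=\kappa_{ij}\,\frac{e^2F^2}{64\pi^5\epsilon_0m^2\nu_z^4r_{ij}^3},\qquad 0.36\le\kappa_{ij}\le1.35.
$$

Reference [2] used this expression for two ions, with an unspecified factor of order one. In the stated regime it holds for every pair and every $N$, and all couplings are antiferromagnetic.

Several limitations remain. We have not evaluated $C_0$, and the two bounds of Theorem 1 match in order only at bounded ellipticity. The explicit necessary and sufficient conditions differ by a factor of 2.7 in frequency for wide crystals. Experiments can operate inside this interval: the 91-ion crystal of Ref. [4] has $\omega_z^2\approx2.6\,\omega_*^2$. The coupling bound fixes the form of the interaction but does not increase its rate. The harmonic model also omits micromotion, anharmonicity, and image charges. Within that model, however, an anisotropy of order $N^{1/4}$ is necessary for any stable crystal to be planar and sufficient for all of them to be.

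---

[1] D. Porras and J. I. Cirac, Phys. Rev. Lett. **92**, 207901 (2004).

[2] R. J. Clark, Z. Lin, K. S. Diab, and I. L. Chuang, arXiv:1009.0036.

[3] B. Szymanski *et al.*, arXiv:1201.2584.

[4] D. Kiesenhofer *et al.*, PRX Quantum **4**, 020317 (2023); arXiv:2302.00565.

[5] S.-A. Guo *et al.*, Nature **630**, 613 (2024).

[6] J. P. Schiffer, Phys. Rev. Lett. **70**, 818 (1993).

[7] D. H. E. Dubin, Phys. Rev. Lett. **71**, 2753 (1993).

[8] P. Richerme, arXiv:1604.08523.

[9] M. D'Onofrio *et al.*, arXiv:2012.12766.

[10] M. Petrache and S. Serfaty, arXiv:1409.7534.

[11] S. Serfaty, *Lectures on Coulomb and Riesz gases*, arXiv:2407.21194, Sec. 5.3, which describes Lieb's unpublished argument and its extensions.

[12] C. B. Muratov and T. M. Simon, arXiv:2612.00414.

[13] D. H. E. Dubin and T. M. O'Neil, Rev. Mod. Phys. **71**, 87 (1999).

[14] H. B. Lawson and J. Simons, Ann. Math. **98**, 427 (1973).

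[15] O. D. Kellogg, *Foundations of Potential Theory* (Springer, 1929).

[16] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).
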